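\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notion}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\id}{\mathrm{id}}

\title{Reflection, homotopy lifting, and stable homotopy for
1-dimensional NCCW complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of An, Elliott, Liu, and Zhang:
two homomorphisms between unital one-dimensional NCCW complexes which
agree in KK-theory become homotopic once a homomorphism with finite
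dimensional image is added to both. We deform the sum of the identity
map and an explicit complement to a scalar representation, and lift
this one homotopy to the free product $A*A$. The codomain may be any
unital $\mathrm{C}^*$-algebra. Property (H) follows from the same
deformation.

\medskip
{\sl 2020 MR Subject Classification:} Primary 46L80;
Secondary 19K35, 46L35, 46L85.
\end{abstract}

\section{Introduction}

\begin{definition}
Two homomorphisms $\psi_1,\psi_2:A\to B$ of $\mathrm{C}^*$-algebras are
called \emph{stably homotopic} when, for some $m$ and some homomorphism
$\eta:A\to M_m(B)$, the maps $\psi_1\oplus\eta$ and $\psi_2\oplus\eta$
are homotopic in $M_{m+1}(B)$.
\end{definition}

Since KK-theory is additive and homotopy invariant, such maps satisfy
$\KK(\psi_1)=\KK(\psi_2)$. An, Elliott, Liu, and Zhang \cite{AELZ}
proved the converse for the following algebras, known as Elliott--Thomsen
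algebras or one-dimensional NCCW complexes.

\begin{definition}[The class $\mathcal{C}$]
Given homomorphisms $\varphi_0,\varphi_1:F_1\to F_2$ between finite
dimensional $\mathrm{C}^*$-algebras, put
$$
A(F_1,F_2,\varphi_0,\varphi_1)=\{(f,a)\in C([0,1],F_2)\oplus F_1:\
f(0)=\varphi_0(a),\ f(1)=\varphi_1(a)\}.
$$
The unital algebras of this form make up the class $\mathcal{C}$.
\end{definition}

Examples 1.3--1.5 of \cite{AELZ} show that the summand $\eta$ cannot be
omitted. Our approach is suggested by two more familiar examples.

\begin{example}
A homomorphism $\C\to B$ is a projection $e$. If $B$ is unital, then $e$
has a complement: $e\oplus(1-e)$ is homotopic to the scalar matrix
$1\oplus0$. This is why projections with the same $\mathrm{K}_0$-class
become homotopic after a scalar projection is added.
\end{example}

\begin{example}
A unital homomorphism $C(S^1)\to B$ is a unitary $u$. It too has a
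complement, since $u\oplus u^*$ is homotopic to $1\oplus1$, and this
complement comes from reflecting the circle. For general
$A\in\mathcal{C}$, the reflection $f(t)\mapsto f(1-t)$ interchanges the
two boundary conditions and need not preserve $A$. We shall repair this
with finite dimensional representations.
\end{example}

We prove the following theorem. For $B\in\mathcal{C}$ it gives
\cite[Theorem 1.6]{AELZ} in full.

\begin{theorem}\label{main}
Let $A\in\mathcal{C}$ and let $B$ be a unital $\mathrm{C}^*$-algebra.
Homomorphisms $\psi_1,\psi_2:A\to B$ are stably homotopic exactly when
$\KK(\psi_1)=\KK(\psi_2)$. In that case $\eta$ can be taken to have
values in the scalar matrices $M_m(\C1_B)$, and so to have finite
dimensional image.
\end{theorem}

The proof in \cite{AELZ} deforms both maps into piecewise standard
forms, reduces the number of pieces to one, and compares the results
using the description of $\KK(A,B)$ by diagrams in \cite{AE}. Another
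route goes through the stable uniqueness theorems of Dadarlat--Eilers
\cite{DE} and Lin \cite{L}. Recently Bunke \cite{Bu} has identified a
reduced, group-completed space of homomorphisms with the E-theory space
whenever the domain is nuclear, quasidiagonal, and semiprojective. That
work is far more general than ours and covers $\mathcal{C}$, so we make
no claim of novelty for allowing more general $B$. Its tools include
$\infty$-categories, stable uniqueness for Cuntz pairs, and quasidiagonal
compression.

The proof below needs no standard forms, no computation of
$\KK(A,B)$, and no absorption or stable uniqueness theorem. It uses
Cuntz's picture of KK-theory and the semiprojectivity of $A$, the latter
being an input in \cite{AELZ} as well. We construct a complement for the
identity map of $A$ by hand, and deduce the theorem from it. This
reverses the order of \cite{AELZ}, where a complement is obtained from
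the main theorem on the way to Property (H).

Several ideas are borrowed. That an additive inverse of the identity
leads to an unsuspended description of bivariant K-theory is due to
Dadarlat and Loring \cite{DL}, in the setting of asymptotic morphisms.
The cancellation of $f(t)$ against $f(1-t)$, and the use of finite
dimensional summands to meet boundary conditions, both occur in
\cite[Section 4]{AELZ}. The universal map of Lemma \ref{universal} is in
the spirit of Cuntz's map $qA\to M_2(q^2A)$ in \cite{C}, and a universal
class is also used in \cite{Bu}.

Section 2 states the results we quote. Section 3 constructs the
complement. Section 4 contains the proofs of Theorem \ref{main} and of
Property (H).

\section{Preliminaries}

\begin{notion}
Homomorphisms are $*$-homomorphisms and need not be unital. We write
$\sim_h$ for homotopy and $\approx$ for unitary equivalence. A
homomorphism and its entrywise extension to matrices have the same
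name. We denote by $D^+$ the algebra $D$ with a new unit adjoined, even
if $D$ is unital, and by $\psi^+:D^+\to E^+$ the unital extension of
$\psi:D\to E$. If $\theta$ is a homomorphism into $M_n(\C)$ and $D$ is
unital, then $\theta\otimes1_D$ is the same map viewed as a map into
$M_n(\C1_D)\subset M_n(D)$.

For $A=A(F_1,F_2,\varphi_0,\varphi_1)$, let $\pi:A\to F_1$ be the
surjection $(f,a)\mapsto a$. If $A$ is unital, its unit acts as the
identity on $C_0((0,1),F_2)$, so its first coordinate is the constant
function $1$. Hence $\varphi_0$ and $\varphi_1$ are unital.
\end{notion}

\begin{notion}[Cuntz's picture; \cite{C}, {\cite[Chapter 5]{JT}}]\label{cuntz}
Let $A*A$ be the full free product, without amalgamation, and let
$\iota,\bar\iota:A\to A*A$ be the two inclusions. Define homomorphisms
$\nabla,p:A*A\to A$ by
$$
\nabla\iota=\nabla\bar\iota=\id,\qquad p\iota=\id,\quad p\bar\iota=0,
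$$
and put $qA=\ker\nabla$. For $A$ separable and $B$ $\sigma$-unital,
$\KK(A,B)$ is the set of homotopy classes of homomorphisms
$qA\to\K\otimes B$. The class of $\psi:A\to B$ is represented by
$\psi p|_{qA}$, where $B$ is identified with the upper left corner of
$\K\otimes B$.
\end{notion}

\begin{notion}[Semiprojectivity]\label{semiproj}
Every $A\in\mathcal{C}$ is semiprojective \cite[Theorem 6.2.2]{ELP}. We
use this only through the following two properties of a semiprojective
algebra $A$ \cite[Theorem 5.1 and Corollary 4.3]{B2}.
\begin{itemize}
\item[(a)] Let $E\to D$ be a surjective homomorphism and let
$(\phi_t)_{t\in[0,1]}$ be a homotopy of homomorphisms $A\to D$. Every
lift of $\phi_0$ to a homomorphism $A\to E$ is the starting point of a
homotopy lifting $(\phi_t)$.
\item[(b)] There are a finite set $G\subset A$ and $\delta>0$ such that
any two homomorphisms from $A$ to a $\mathrm{C}^*$-algebra which differ
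by less than $\delta$ on $G$ are homotopic.
\end{itemize}
\end{notion}

The next fact is standard (see \cite[Section 3]{B1}). We include its
derivation from (a) and (b).

\begin{lemma}\label{stage}
Let $A$ be semiprojective, and let $D_1\subset D_2\subset\cdots$ be
$\mathrm{C}^*$-subalgebras of $D$ with dense union. If
$\alpha,\beta:A\to D_1$ are homotopic in $D$, then they are homotopic in
some $D_r$.
\end{lemma}

\begin{proof}
Let $E$ be the algebra of convergent sequences $(d_r)$ with
$d_r\in D_r$. The limit map $E\to D$ is onto, and $\alpha$ lifts to
constant sequences. Lift the homotopy by (a). Its $r$-th coordinate joins
$\alpha$ in $D_r$ to a homomorphism $\beta_r$, and $\beta_r\to\beta$
pointwise. By (b), $\beta_r\sim_h\beta$ in $D_r$ for large $r$.
\end{proof}

\section{Reflection and complements}

We first treat finite dimensional algebras.

\begin{lemma}\label{finite}
Let $F=\bigoplus_jM_{k_j}(\C)$ and $k=\sum_jk_j$, and let
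$\omega:F\to M_k(\C)$ be the block diagonal embedding. There is a unital
homomorphism $\kappa:F\to M_{k-1}(F)$ such that, for every unital
homomorphism $\nu:F\to D$,
$$
\nu\oplus\nu\kappa\approx\omega\otimes1_D
\quad\text{and}\quad
\nu\oplus\nu\kappa\sim_h\omega\otimes1_D\qquad\text{in }M_k(D).
$$
(If $k=1$, the summand $\nu\kappa$ is absent.)
\end{lemma}

\begin{proof}
The $j$-th component of $\omega\otimes1_F:F\to M_k(F)$ is a sum of $k_j$
copies of $\omega$, so it contains the $j$-th irreducible representation
of $F$. Removing one copy of the latter leaves a representation of
dimension $(k-1)k_j$, which we take as the $j$-th component of $\kappa$.
Then $w(\id\oplus\kappa)w^*=\omega\otimes1_F$ for a unitary
$w\in M_k(F)$, and $w$ is joined to $1$ by a path of unitaries. Now apply
$\nu$.
\end{proof}

The following lemma contains all of the geometry. Its norm estimate is
needed only for Property (H).

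\begin{lemma}\label{reflect}
Let $A=A(F_1,F_2,\varphi_0,\varphi_1)\in\mathcal{C}$. There are an integer
$m$ and unital homomorphisms $\rho:A\to M_m(A)$ and
$\nu:F_1\to M_{m+1}(A)$ such that
$$
\id\oplus\rho\sim_h\nu\pi .
$$
Moreover, $\|x\oplus\rho(x)-\nu\pi(x)\|\le2\max_t\|f(t)-f(0)\|$ for all
$x=(f,a)\in A$.
\end{lemma}

\begin{proof}
Take $k,\omega,\kappa$ from Lemma \ref{finite} for $F=F_1$. Put $m=2k-1$
and
$$
\lambda=\kappa\oplus(\omega\otimes1_{F_1}):F_1\to M_m(F_1),\qquad
\gamma=\varphi_0\kappa\oplus\varphi_1\kappa:F_1\to M_{m-1}(F_2).
$$
For $i=0,1$, Lemma \ref{finite} applied to $\varphi_{1-i}$ gives
$$
\varphi_i\lambda=\varphi_i\kappa\oplus(\omega\otimes1_{F_2})
\approx\varphi_i\kappa\oplus\varphi_{1-i}\oplus\varphi_{1-i}\kappa
\approx\varphi_{1-i}\oplus\gamma .
$$
Choose unitaries $u_0,u_1\in M_m(F_2)$ with
$u_i(\varphi_{1-i}\oplus\gamma)u_i^*=\varphi_i\lambda$, and join them by
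a path of unitaries $u_t$. Then
$$
\rho(f,a)=\Big(t\mapsto u_t\big(f(1-t)\oplus\gamma(a)\big)u_t^*,\
\lambda(a)\Big)
$$
satisfies both boundary conditions, and defines a unital homomorphism
$A\to M_m(A)$.

For $s,t\in[0,1]$, consider the self-adjoint matrix
$$
h_{s,t}=\begin{pmatrix}
t&s\sqrt{t(1-t)}\\ s\sqrt{t(1-t)}&1-t
\end{pmatrix}.
$$
Its trace is $1$ and its determinant is $(1-s^2)t(1-t)$. So its spectrum
lies in $[0,1]$, and $h_{1,t}$ is a projection. If $h\in M_2(\C)$ is
self-adjoint with eigenvalues $y\in[0,1]$ and spectral projections $P_y$,
put
$$
f(h)=\sum_yP_y\otimes f(y)\in M_2(F_2),\qquad f\in C([0,1],F_2).
$$
The map $f\mapsto f(h)$ is a unital homomorphism. Also $f(h)$ is
continuous in $h$, because $f$ is a finite sum of functions $g(\cdot)b$
with $g\in C[0,1]$ and $b\in F_2$, and for these $f(h)=g(h)\otimes b$.
Define
$$
H_s(f,a)=\Big(t\mapsto(1\oplus u_t)\big(f(h_{s,t})\oplus\gamma(a)\big)
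(1\oplus u_t)^*,\ a\oplus\lambda(a)\Big).
$$
When $s=0$ or $t\in\{0,1\}$, we have $f(h_{s,t})=f(t)\oplus f(1-t)$.
Hence $H_0=\id\oplus\rho$, and the boundary values do not move with $s$.
Thus $(H_s)$ is a homotopy of unital homomorphisms $A\to M_{m+1}(A)$.
Since
$$
f(h_{1,t})=(1-h_{1,t})\otimes\varphi_0(a)+h_{1,t}\otimes\varphi_1(a)
$$
depends only on $a$, we have $H_1=\nu\pi$ for a unital homomorphism
$\nu$.

Finally, every $f(h_{s,t})$ lies within $\max_y\|f(y)-f(0)\|$ of
$f(0)\oplus f(0)$, which gives the estimate for $H_0(x)-H_1(x)$.
\end{proof}

\begin{proposition}\label{complement}
Let $A\in\mathcal{C}$ and let $j:A\to A^+$ be the inclusion. There are an
integer $n$ and a homomorphism $\rho:A\to M_n(A^+)$ such that
$j\oplus\rho$ is homotopic in $M_{n+1}(A^+)$ to a homomorphism with
values in $M_{n+1}(\C1_{A^+})$.
\end{proposition}

\begin{proof}
We have $A^+=A(F_1^+,F_2,\tilde\varphi_0,\tilde\varphi_1)\in\mathcal{C}$,
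where $\tilde\varphi_i(a+z1)=\varphi_i(a)+z1_{F_2}$. Lemma \ref{reflect},
applied to $A^+$, gives $\id\oplus\rho_0\sim_h\nu\pi$ with
$\nu:F_1^+\to D=M_{m+1}(A^+)$ unital. By Lemma \ref{finite} for
$F=F_1^+$,
$$
\id\oplus\rho_0\oplus\nu\kappa\pi\ \sim_h\ (\nu\oplus\nu\kappa)\pi
\ \sim_h\ \omega\pi\otimes1_D,
$$
and the last map takes values in the scalar matrices over $A^+$. Let
$\rho$ be the restriction of $\rho_0\oplus\nu\kappa\pi$ to $A$.
\end{proof}

\section{Stable homotopy}

Equality of KK-classes provides a homotopy defined on $qA$. To turn it
into a homotopy defined on $A$, we need a map from $A$ back to $qA$, up
to matrices and scalars. It is obtained by lifting the homotopy just
constructed.

\begin{lemma}\label{universal}
Let $A\in\mathcal{C}$. There are an integer $n$ and homomorphisms
$\theta:A\to M_n(\C)$ and $\sigma:A\to M_{n+1}((qA)^+)$ such that
$$
p^+\sigma\sim_h j\oplus(\theta\otimes1_{A^+})\qquad
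\text{in }M_{n+1}(A^+).
$$
\end{lemma}

\begin{proof}
Take $\rho$ from Proposition \ref{complement}, and let
$\theta:A\to M_n(\C)$ be its composition with the quotient map
$A^+\to\C$. Consider
$$
\tau=\iota\oplus\bar\iota^{\,+}\rho:\ A\to M_{n+1}((A*A)^+).
$$
By the definitions of $\nabla$ and $p$,
$$
\nabla^+\tau=j\oplus\rho,\qquad p^+\tau=j\oplus(\theta\otimes1_{A^+}).
$$
The map $\nabla^+$ is surjective. By \ref{semiproj}(a), the homotopy of
Proposition \ref{complement} lifts to a homotopy from $\tau$ to a
homomorphism $\sigma$ such that $\nabla^+\sigma$ is scalar valued. The
preimage of $\C1_{A^+}$ under $\nabla^+$ is $(qA)^+$, so $\sigma$ takes
values in $M_{n+1}((qA)^+)$. Since $\sigma\sim_h\tau$ in
$M_{n+1}((A*A)^+)$, we have $p^+\sigma\sim_hp^+\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
One direction was noted in the introduction. Suppose that
$\KK(\psi_1)=\KK(\psi_2)$, and regard $\psi_1,\psi_2$ as maps into
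$\K\otimes B$. By \ref{cuntz}, there is a homotopy
$\chi_t:qA\to\K\otimes B$ from $\psi_1p|_{qA}$ to $\psi_2p|_{qA}$. Take
$\theta$ and $\sigma$ from Lemma \ref{universal}, and write $1$ for the
unit of $(\K\otimes B)^+$. Then, in $M_{n+1}((\K\otimes B)^+)$,
$$
\psi_1\oplus(\theta\otimes1)\ \sim_h\ \psi_1^+p^+\sigma
\ \sim_h\ \psi_2^+p^+\sigma\ \sim_h\ \psi_2\oplus(\theta\otimes1).
$$
The middle homotopy is $\chi_t^+\sigma$, and the outer two come from
applying $\psi_1^+$ and $\psi_2^+$ to Lemma \ref{universal}.

The subalgebras $D_r=M_r(B)+\C1$ increase and have dense union in
$(\K\otimes B)^+$, and the two end maps take values in $M_{n+1}(D_1)$.
By Lemma \ref{stage}, they are homotopic in $M_{n+1}(D_r)$ for some $r$.
Apply the homomorphism $D_r\to M_r(B)$ given by
$x+z1\mapsto x+z1_{M_r(B)}$. We obtain
$$
\psi_1\oplus\eta\sim_h\psi_2\oplus\eta\quad\text{in }M_{(n+1)r}(B),
\qquad\text{where }\ \eta=0_{r-1}\oplus(\theta\otimes1_{M_r(B)})
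$$
and $0_{r-1}$ is the zero map into $M_{r-1}(B)$. The values of $\eta$ are
scalar matrices, as required.
\end{proof}

We end with the application given in \cite[Theorem 4.8]{AELZ}. It is
derived there from the main theorem by way of an inductive limit of real
rank zero. Here it comes directly from Lemma \ref{reflect}.

\begin{definition}[\cite{D}]
We say that $A$ has \emph{Property (H)} when each finite set
$X\subset A$ and each $\varepsilon>0$ admit homomorphisms
$\rho:A\to M_m(A)$ and $\mu:A\to M_{m+1}(A)$, for some $m$, such that
$\mu(A)$ is finite dimensional and
$\|x\oplus\rho(x)-\mu(x)\|<\varepsilon$ for all $x\in X$.
\end{definition}

\begin{theorem}
All algebras in $\mathcal{C}$ have Property (H).
\end{theorem}

\begin{proof}
Let $A=A(F_1,F_2,\varphi_0,\varphi_1)\in\mathcal{C}$. Given $X$ and
$\varepsilon$, choose $N$ so that $\|f(t)-f(t')\|<\varepsilon/2$ whenever
$(f,a)\in X$ and $|t-t'|\le1/N$. Cutting $[0,1]$ into $N$ equal pieces
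identifies $A$ with $A(F_1\oplus F_2^{N-1},F_2^N,\varphi_0',\varphi_1')$,
where
$$
\varphi_0'(a,b)=(\varphi_0(a),b),\qquad
\varphi_1'(a,b)=(b,\varphi_1(a))\qquad(a\in F_1,\ b\in F_2^{N-1}).
$$
In this presentation $f$ is replaced by
$f'(t)=\big(f(\frac{i+t}{N})\big)_{i=0}^{N-1}$, so
$\max_t\|f'(t)-f'(0)\|<\varepsilon/2$ for the elements of $X$. Apply
Lemma \ref{reflect} to the new presentation and take $\mu=\nu\pi$.
\end{proof}

\end{document}
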